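\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Short proofs for curved nonlinear waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Baldelli and Krej\v{c}i\v{r}\'ik
that bending a tube of symmetric cross-section opens a spectral gap
for the Dirichlet $p$-Laplacian.
It rests on one identity, valid for all $p\in(1,\infty)$,
and uses neither the symmetry nor the uniqueness of the transverse ground state.
For an arbitrary cross-section, it shows that at least one of two
opposite tubes along the curve has a lowered spectral threshold.
The stability of the essential spectral threshold and the Hardy inequality
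in twisted tubes are also given short proofs.
\end{abstract}

\maketitle

\section{Introduction}
The shape of an infinite tube is reflected in the bottom of its
Dirichlet spectrum. For the Laplacian, which describes a quantum particle
confined to the tube, the two basic deformations act in opposite ways.

\subsubsection*{The effect of bending}
Exner and \v{S}eba \cite{ES} found that bent planar strips carry bound states.
Goldstone and Jaffe \cite{GJ} explained this variationally,
by cutting off the transverse ground state slowly
and deforming it where the tube is curved.
Their argument was developed in \cite{DE,CDFK};
a recent account is \cite[Sec.~8.7]{K26}.

\subsubsection*{The effect of twisting}
Ekholm, Kova\v{r}\'ik and Krej\v{c}i\v{r}\'ik \cite{EKK} showed that twisting
produces a Hardy inequality. In \cite{K08,KZ} such inequalities are derived
from an eigenvalue problem on a bounded piece of the tube.

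\subsection{The nonlinear setting}
Baldelli and Krej\v{c}i\v{r}\'ik \cite{BK} extended both effects to
the $p$-Laplacian with $p\in(1,\infty)$.
Our purpose is to prove their theorems more simply.
As in their paper, the \emph{spectral threshold} and the
\emph{essential spectral threshold} of an open set $\Omega$ are
\begin{equation}\label{ray}
  \lambda_1(\Omega):=\inf_{0\ne u\in W_0^{1,p}(\Omega)}
  \frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p}
  \qquad\mbox{and}\qquad
  \lambda_\infty(\Omega):=\sup_{K}\lambda_1(\Omega\setminus K)\,,
\end{equation}
where $K$ runs over the compact subsets of $\Omega$.
For the spectral meaning of such quantities when $p\ne2$, see \cite{BBF,BBP}.

\subsection{The geometric framework}
Let $d\ge2$ and let $\Gamma:\R\to\R^d$ be a unit-speed curve of class $C^{1,1}$.
We fix a relatively parallel orthonormal frame $(T,N_1,\dots,N_{d-1})$, that is,
$$
  T=\Gamma'\,,\qquad T'=k_\mu N_\mu\,,\qquad N_\mu'=-k_\mu T\,.
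$$
Repeated Greek indices are summed from $1$ to $d-1$.
The length of the vector $k:=(k_1,\dots,k_{d-1})$ is the curvature $\kappa$.
Given a non-empty bounded open connected set $\omega\subset\R^{d-1}$
and a locally Lipschitz map $R:\R\to\mathsf{SO}(d-1)$, put
$$
  \Omega_0:=\R\times\omega\,,\qquad
  \mathscr L(s,t):=\Gamma(s)+t_\mu R_{\mu\nu}(s)N_\nu(s)\,,\qquad
  \Omega_{\kappa,R}:=\mathscr L(\Omega_0)\,.
$$
We always assume that $\mathscr L$ is injective on $\Omega_0$ and that
$$
  b:=1-a\,\|\kappa\|_{L^\infty(\R)}>0\,,
  \qquad\mbox{where}\qquad a:=\sup_{t\in\omega}|t|\,.
$$
Bending and twisting enter, respectively, through the functions
$$
  f(s,t):=1-t\cdot R(s)k(s)
  \qquad\mbox{and}\qquad
  f_\mu(s,t):=t_\alpha R'_{\alpha\beta}(s)R_{\mu\beta}(s)\,.
$$
We denote by $\phi_1$ the positive minimiser for $\lambda_1(\omega)$
with $\int_\omega\phi_1^p=1$.
For a function, ``$\ne0$'' means that it does not vanish almost everywhere.

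\subsection{The main results}
The first theorem locates the essential spectral threshold.

\begin{thm}[stability of $\lambda_\infty$]\label{Thm.ess}
Suppose that
\begin{equation}\label{decay}
  \kappa(s)\to0
  \quad\mbox{and}\quad
  \int_\omega|f_\mu(s,t)\,\partial_{t_\mu}\phi_1(t)|^p\,dt\to0
  \qquad\mbox{as }|s|\to\infty\,.
\end{equation}
Then $\lambda_\infty(\Omega_{\kappa,R})=\lambda_1(\omega)$.
\end{thm}

The central result concerns bending. We consider together the two
\emph{opposite} untwisted tubes
$$
  \Omega^\pm:=\{\Gamma(s)\pm t_\mu N_\mu(s):\ (s,t)\in\Omega_0\}\,.
$$
Thus $\Omega^+=\Omega_{\kappa,I}$, and $\Omega^-=\Omega^+$ if $\omega=-\omega$.
(Should $\Omega^-$ overlap itself, its threshold is understood
in coordinates, through \eqref{coord} below.)

\begin{thm}[bending]\label{Thm.bend}
If $\kappa\ne0$, then
$$
  \min\{\lambda_1(\Omega^+),\lambda_1(\Omega^-)\}<\lambda_1(\omega)\,.
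$$
In particular, $\lambda_1(\Omega_{\kappa,I})<\lambda_1(\omega)$
whenever $\omega=-\omega$.
\end{thm}

Since $f_\mu=0$ for $R=I$, the two theorems give the spectral gap.

\begin{cor}\label{Cor}
If $\omega=-\omega$, $\kappa\ne0$ and $\kappa(s)\to0$ as $|s|\to\infty$, then
$\lambda_1(\Omega_{\kappa,I})<\lambda_\infty(\Omega_{\kappa,I})$.
\end{cor}

The last theorem is the Hardy inequality.

\begin{thm}[twisting]\label{Thm.twist}
Let $\kappa=0$ and $f_\mu\partial_{t_\mu}\phi_1\ne0$ in $\Omega_0$.
Then there is a positive continuous function $\rho$ on $\Omega_{0,R}$ such that
$$
  \forall u\in W_0^{1,p}(\Omega_{0,R})\,,\qquad
  \int_{\Omega_{0,R}}\big(|\nabla u|^p-\lambda_1(\omega)|u|^p\big)
  \ge\int_{\Omega_{0,R}}\rho\,|u|^p\,.
$$
\end{thm}

Theorems \ref{Thm.ess} and \ref{Thm.twist}, the symmetric case of
Theorem \ref{Thm.bend} and Corollary \ref{Cor} are due to \cite{BK}.
The preprint of that paper, to which our comparisons refer,
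states the bending results for centred balls and spherical shells.
The journal version allows centrally symmetric cross-sections.
We have not found the statement about opposite tubes in the literature.

\subsection{The method}
The proof of the bending theorem in \cite{BK} has three parts.
A moment of the transverse energy is shown to vanish
by the radial symmetry of $\phi_1$.
The cost of the cut-off is estimated separately for $p\le2$ and $p>2$,
in the latter case by splitting the gradient with weights tuned
logarithmically to the length of the cut-off.
Finally, the energy is differentiated along a local deformation,
with a remainder independent of the cut-off.

We keep the Goldstone--Jaffe idea of slow tails and a local deformation,
but write the trial function as $h^{1/p}\phi_1$.
Its shifted energy is then a term \emph{linear} in $h$ plus a remainder
controlled by $|\nabla h|/h$.
This is a form of the Picone identity of Allegretto and Huang \cite{AH},
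familiar from criticality theory \cite{PT}.
With exponential tails, the quotient $|\nabla h|/h$ is small everywhere.
The differentiability of $|\cdot|^p$ therefore handles the tails and the
deformation at once, for all $p$.
Moreover, the linear term is \emph{odd} in the curvature,
so a choice of sign replaces the symmetry of $\phi_1$.

For the other two theorems we keep the outline of \cite{BK} and remove steps.
The upper bound in Theorem \ref{Thm.ess} needs only the translates of one
function and the triangle inequality.
For Theorem \ref{Thm.twist} we run the compactness argument of
\cite{K08,KZ,BK} in Cartesian coordinates.
There the limit function is simply constant along the axis,
and no transport equation has to be integrated.

\subsection{The organisation}
Section \ref{Sec.pre} lists the standard facts that we use.
No result of \cite{BK} is among them.
Sections \ref{Sec.ess}, \ref{Sec.bend} and \ref{Sec.twist} contain the proofs of
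the three theorems and can be read independently.

\section{Preliminaries}\label{Sec.pre}
From now on, $\lambda:=\lambda_1(\omega)$.
Since $\omega$ is bounded, open and connected, the infimum defining $\lambda$
is attained, and the minimisers are the non-zero multiples
of one positive function $\phi_1$ \cite{Lin,KL}.
Only Section \ref{Sec.twist} uses this uniqueness.
The Euler--Lagrange equation is
\begin{equation}\label{EL}
  \forall v\in W_0^{1,p}(\omega)\,,\qquad
  \int_\omega|\nabla\phi_1|^{p-2}\nabla\phi_1\cdot\nabla v
  =\lambda\int_\omega\phi_1^{p-1}v\,,
\end{equation}
with the convention that $|\xi|^{p-2}\xi=0$ for $\xi=0$.
We also need the Poincar\'e inequality \cite[(7.44)]{GT}:
there is $c=c(d,p)>0$ such that
\begin{equation}\label{small}
  \lambda_1(U)\ge c\,|U|^{-p/(d-1)}
  \qquad\mbox{for every bounded open }U\subset\R^{d-1}.
\end{equation}

Next we recall the usual change of variables (cf.\ \cite{CDFK,KS}).
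In the orthonormal frame formed by $T$ and $e_\mu:=R_{\mu\nu}N_\nu$, one has
$\partial_s\mathscr L=fT+f_\mu e_\mu$ and $\partial_{t_\mu}\mathscr L=e_\mu$.
Hence the Jacobian of $\mathscr L$ is $f$, and
\begin{equation}\label{f}
  |f(s,t)-1|\le a\,\kappa(s)\,,\qquad b\le f\le2\,.
\end{equation}
The map $\mathscr L$ is open and locally bi-Lipschitz.
Indeed, the coordinate $s$ of a point $x$ solves $(x-\Gamma(s))\cdot T(s)=0$,
and the $s$-derivative of the left-hand side is at most $-b$
as long as $|x-\Gamma(s)|<a$.
By the chain rule, if $\psi=u\circ\mathscr L$, then the components of $\nabla u$
in the above frame are
\begin{equation}\label{D}
  D\psi:=\big(f^{-1}(\partial_s-f_\mu\partial_{t_\mu})\psi,\ \nabla_{\!t}\psi\big)\,.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^p(\Omega_0,f\,ds\,dt)$.
For every open $U\subset\Omega_0$ we obtain
\begin{equation}\label{coord}
  \lambda_1(\mathscr L(U))
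  =\inf_{0\ne\psi\in C_0^\infty(U)}\frac{\|D\psi\|^p}{\|\psi\|^p}\,.
\end{equation}
By density, a function $\psi\in W_0^{1,p}(U)$ may be used in \eqref{coord}
if it vanishes for large $|s|$, or if $R=I$.

\section{Asymptotically straight tubes}\label{Sec.ess}

\begin{proof}[Proof of Theorem \ref{Thm.ess}]
By \eqref{small}, there is a compact set $C\subset\omega$ with
$\lambda_1(\omega\setminus C)\ge2\lambda/b$.
Let $K:=[-l,l]\times C$ and $\psi\in C_0^\infty(\Omega_0\setminus K)$.
We apply \eqref{ray} to $\psi(s,\cdot)$, in $\omega\setminus C$ if $|s|\le l$
and in $\omega$ otherwise. Together with \eqref{f}, this gives
$$
  \int_\omega|\nabla_{\!t}\psi|^pf\,dt
  \ge\theta(s)\,\lambda\int_\omega|\psi|^pf\,dt\,,
  \qquad
  \theta(s):=
  \begin{cases}
    1&\mbox{if }|s|\le l\,,\\
    \frac{1-a\kappa(s)}{1+a\kappa(s)}&\mbox{if }|s|>l\,.
  \end{cases}
$$
Integrating in $s$, we get $\lambda_\infty(\Omega_{\kappa,R})\ge\lambda\inf\theta$.
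The right-hand side tends to $\lambda$ as $l\to\infty$.

Conversely, take $\varphi\in C_0^\infty(\R)$ with $\|\varphi\|_{L^p(\R)}=1$.
Put $\varphi_n(s):=\varphi(s-n)$ and $\psi_n(s,t):=\varphi_n(s)\phi_1(t)$.
By \eqref{decay} and \eqref{f}, $\|\psi_n\|\to1$ and
$$
\begin{aligned}
  \|D\psi_n\|
  &\le\|f^{-1}\varphi_n'\phi_1\|
  +\|f^{-1}\varphi_nf_\mu\partial_{t_\mu}\phi_1\|
  +\|\varphi_n\nabla\phi_1\|
  \\
  &\xrightarrow[n\to\infty]{}\|\varphi'\|_{L^p(\R)}+0+\lambda^{1/p}\,.
\end{aligned}
$$
The support of $\psi_n$ eventually avoids any given compact set, so
$\lambda_\infty(\Omega_{\kappa,R})^{1/p}\le\|\varphi'\|_{L^p(\R)}+\lambda^{1/p}$.
A normalised dilation of $\varphi$ makes $\|\varphi'\|_{L^p(\R)}$ arbitrarily small.
\end{proof}

\section{Bent tubes}\label{Sec.bend}
In this section $R=I$, so that $f=1-k(s)\cdot t$ and
$D=(f^{-1}\partial_s,\nabla_{\!t})$.
Write $\xi(t):=(0,\nabla\phi_1(t))\in\R^d$.
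For $z\in\R^d$, consider the Taylor remainder
$$
  B(t,z):=|\xi+\phi_1z|^p-|\xi|^p-p\,\phi_1|\xi|^{p-2}\xi\cdot z\,.
$$
The function $|\cdot|^p$ is differentiable on all of $\R^d$,
so $B(t,z)=o(|z|)$ as $z\to0$ for almost every $t$.
For $|z|\le1$, the mean value theorem gives
$|B(t,z)|\le2p\,|z|\,(|\nabla\phi_1|+\phi_1)^p$.
By dominated convergence,
\begin{equation}\label{sigma}
  \sigma(r):=\int_\omega\max_{|z|\le r/b}|B(t,z)|\,dt=o(r)
  \qquad\mbox{as }r\to0\,.
\end{equation}

\begin{lem}\label{Lem.id}
Let $h:\R\times\R^{d-1}\to(0,\infty)$ be Lipschitz, with $|\nabla h|\le Mh$
and $h\le Me^{-\delta|s|}$ for some $M,\delta>0$.
Then $\psi:=h^{1/p}\phi_1\in W_0^{1,p}(\Omega_0)$ and
\begin{equation}\label{id}
  \|D\psi\|^p-\lambda\|\psi\|^p
  =\int_{\Omega_0}Wh\,ds\,dt
  +\int_{\Omega_0}B\Big(t,\frac{Dh}{ph}\Big)\,hf\,ds\,dt\,,
\end{equation}
where $W(s,t):=\phi_1|\nabla\phi_1|^{p-2}\nabla\phi_1\cdot k(s)$.
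\end{lem}

\begin{proof}
The function $h^{1/p}$ and its gradient decay exponentially in $s$.
Hence $\psi\in W_0^{1,p}(\Omega_0)$ and all the integrals converge.
From $D\psi=h^{1/p}\big(\xi+\phi_1\frac{Dh}{ph}\big)$ we get
$$
  |D\psi|^p=|\nabla\phi_1|^{p-2}\nabla\phi_1\cdot\nabla_{\!t}(h\phi_1)
  +B\Big(t,\frac{Dh}{ph}\Big)\,h\,.
$$
Multiply by $f$ and use
$f\nabla_{\!t}(h\phi_1)=\nabla_{\!t}(fh\phi_1)+h\phi_1k$.
By \eqref{EL} with $v=fh\phi_1$ at fixed $s$, the first of these two terms
contributes $\lambda\|\psi\|^p$ to the integral over $\Omega_0$.
The second contributes $\int_{\Omega_0}Wh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.bend}]
First, $W\ne0$. Otherwise $k(s)\cdot\nabla\phi_1=0$ almost everywhere in $\omega$
for some $s$ with $k(s)\ne0$. The extension of $\phi_1$ by zero would then be
invariant under translations along $k(s)$, although it is non-trivial
and has compact support.
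Hence there are $l>0$ and $\eta\in C_0^\infty((-l,l)\times\omega)$ with
$$
  \gamma:=\int_{\Omega_0}W\eta>0\,,\qquad
  |\eta|\le\tfrac12\,,\qquad|\nabla\eta|\le\tfrac12\,.
$$

Passing from $\Omega^+$ to $\Omega^-$ replaces each $N_\mu$ by $-N_\mu$.
This changes the sign of $k$ and $W$, and leaves $b$ and $\sigma$ unchanged.
For $\eps,\delta\in(0,1)$, we apply Lemma \ref{Lem.id} in $\Omega^\pm$ to
$$
  h:=g\mp\eps\eta\,,\qquad\mbox{where}\qquad
  g(s):=\min\{1,e^{-\delta(|s|-l)}\}\,.
$$
For $|s|<l$ we have $\frac12\le h\le\frac32$ and $|\nabla h|\le\eps h$.
For $|s|>l$ we have $h=g$ and $|\nabla h|=\delta h$,
and $\int_{|s|>l}g\,ds=2/\delta$.
Since $|Dh|\le|\nabla h|/b$ and $f\le2$, identity \eqref{id} in $\Omega^\pm$ yields
\begin{equation}\label{final}
  \|D\psi\|^p-\lambda\|\psi\|^p
  \le\pm\int_{\Omega_0}Wg
  +\Big[-\gamma\eps+6l\,\sigma(\eps)+\frac{4\,\sigma(\delta)}{\delta}\Big]\,.
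\end{equation}
By \eqref{sigma}, the bracket is negative if we take first $\eps$
and then $\delta$ small enough.
For at least one of the two signs, the term in front of the bracket is
non-positive. For that sign, \eqref{coord} gives $\lambda_1(\Omega^\pm)<\lambda$.
\end{proof}

\begin{rem}
If $\int_\omega\phi_1|\nabla\phi_1|^{p-2}\nabla\phi_1=0$,
then $\int_{\Omega_0}Wg=0$ and both signs work in \eqref{final}.
This sufficient condition was noted in \cite{BK}.
It holds for every $\omega$ when $p=2$,
so the proof also covers the linear theorem for arbitrary cross-sections.
We do not decide whether both tubes always have a lowered threshold
when $p\ne2$, which is the problem left open in \cite{BK}.
\end{rem}

\begin{rem}
For $\kappa=0$ and $h=g$, the same estimate reads
$\|D\psi\|^p-\lambda\|\psi\|^p\le4\sigma(\delta)/\delta$.
This tends to zero with $\delta$, while $\psi=\phi_1$ for $|s|<l$
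and $l$ is arbitrary.
We thus recover the criticality of straight tubes proved in \cite{BK}:
they admit no Hardy inequality.
\end{rem}

\section{Twisted tubes}\label{Sec.twist}
We now assume the hypotheses of Theorem \ref{Thm.twist}.
The frame $(T,N_1,\dots,N_{d-1})$ is then constant and defines Cartesian
coordinates $(s,y)\in\R\times\R^{d-1}$ with origin $\Gamma(0)$, in which
$$
  \Omega:=\Omega_{0,R}=\{(s,y):\ y\in\omega_s\}\,,
  \qquad\omega_s:=R(s)^T\omega\subset B_a(0)\,.
$$
Each slice satisfies $\lambda_1(\omega_s)=\lambda$,
with positive normalised minimiser $\Phi(s,y):=\phi_1(R(s)y)$.
By \eqref{D}, $(\partial_s\Phi)\circ\mathscr L=-f_\mu\partial_{t_\mu}\phi_1$.
The twisting hypothesis therefore provides an integer $l_0\ge1$ such that
\begin{equation}\label{moves}
  \partial_s\Phi\ne0\quad\mbox{in}\quad\Omega\cap\{|s|<l_0\}\,.
\end{equation}
We extend functions by zero and write
$$
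  H[u]:=\int_\Omega\big(|\nabla u|^p-\lambda|u|^p\big)\,,
  \qquad Z_l:=(-l,l)\times B_a(0)\,.
$$
By \eqref{ray}, every slice contributes a non-negative amount to $H[u]$
when $u\in C_0^\infty(\Omega)$.

\begin{lem}\label{Lem.local}
For each $l\ge l_0$ there is $c_l\in(0,1]$ such that
$H[u]\ge c_l\int_{Z_l}|u|^p$ for all $u\in C_0^\infty(\Omega)$.
\end{lem}

\begin{proof}
Otherwise there are $u_n\in C_0^\infty(\Omega)$ with $\int_{Z_l}|u_n|^p=1$
and $H[u_n]\to0$. Dropping the slices with $|s|\ge l$ gives
$\int_{Z_l}|\nabla u_n|^p\le\lambda+o(1)$.
By Rellich's theorem in the bounded convex set $Z_l$, a subsequence converges
weakly in $W^{1,p}(Z_l)$ and strongly in $L^p(Z_l)$ to some $u$
with $\int_{Z_l}|u|^p=1$.
Moreover, $u(s,\cdot)\in W_0^{1,p}(\omega_s)$ for almost every $s\in(-l,l)$.
Indeed, by Fubini's theorem this condition defines a closed,
hence weakly closed, subspace of $W^{1,p}(Z_l)$. Consequently,
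$$
  \lambda\le\int_{Z_l}|\nabla_{\!y}u|^p\le\int_{Z_l}|\nabla u|^p\le\lambda\,.
$$
Equality in the middle forces $\partial_su=0$, so $u(s,y)=v(y)$ with
$\int|v|^p=1/(2l)$. Equality on the left then says that $v$ is a minimiser
in $\omega_s$ for almost every $s\in(-l,l)$.
By uniqueness, $\Phi(s,\cdot)=(2l)^{1/p}|v|$ for these $s$.
This contradicts \eqref{moves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.twist}]
As in \cite[Lem.~3.1]{PT}, we add up the local inequalities. The series
$$
  \rho(s,y):=\sum_{l=l_0}^\infty2^{-l}c_l\max\{0,1-|s|/l\}
$$
converges uniformly to a bounded, positive, continuous function.
By Lemma \ref{Lem.local},
$\int_\Omega\rho\,|u|^p\le\sum_{l\ge l_0}2^{-l}H[u]\le H[u]$
for all $u\in C_0^\infty(\Omega)$.
The inequality extends to $W_0^{1,p}(\Omega)$ by density.
\end{proof}

\end{document}
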